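# The complex Lagrangian germ and its canonical operator from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubnov, Maslov and Nazaikinskii showed that a positive Lagrangian asymptotic manifold can be described by a single function, the $z$-action, and built the canonical operator from it. We prove this at the same minimal accuracy, and for arbitrary dissipations, using Taylor's formula, one Gaussian integral and Plancherel's theorem. We also prove their commutation theorem. Its second part needs an extra hypothesis, as a polynomial counterexample shows.

## 1. Known results and what is new

The main result of [DMN] has two parts:

- the atlas definition of a complex germ is equivalent to the definition by a $z$-action (Lemmas 3.7 and 3.11–3.13 there);
- under a quantization condition on the universal cover, the local canonical operators glue (Lemma 4.1 and Theorem 4.2).

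In [DMN], chart independence of positivity takes an appendix of matrix estimates, consistency of the charts is left to computation, and the gluing is referred to the traditional theory [M, MSt, MSS].

The shortest general treatments I know are those of Melin and Sjöstrand [MS], based on almost analytic extensions, and of Hörmander [H, §§7.7, 25.4], based on the Malgrange preparation theorem. Both need a lower bound for the imaginary part of a complex critical value, followed by the complex stationary phase theorem.

The proof below uses none of these tools. It compares every chart with the $z$-action, in three steps.

1. One formula, (8), converts an arbitrary chart into the $z$-action or into any of the usual phases.
2. One identity, (13), shows that positivity implies a chart-free inequality. The converse is immediate.
3. The $z$-action is the phase of the wave packet transform of every local canonical operator. The error is estimated before taking the Fourier transform, so no oscillatory integral has to be estimated and no Maslov cocycle has to be computed.

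Several ideas are borrowed. The transform goes back to [B, CF]. Its use for canonical operators on real Lagrangian manifolds appears in [K, NSS], and [KM] combines it with complex stationary phase. The linear case of our positivity criterion is due to Sjöstrand [S]; see [CHS, Theorem 2.1]. Comparing a complex critical value with the value at a nearby real point is an idea of [MS].

What is new is the elementary proof and the correction to the commutation theorem. I do not treat the further material in §§3.5, 4.4 and 5 of [DMN].

## 2. Definitions and statements

Write $m=(p,q)\in\mathbb R^{2n}$ and $z=q-ip$. Dot products are bilinear. Put
$$\omega(X,Y)=X_p\cdot Y_q-X_q\cdot Y_p\quad\text{on }\mathbb C^{2n},\qquad \theta=\tfrac12\omega(m,dm).$$

A *gauge* is a function $\delta\ge0$ with smooth square; $\delta^2$ is a "dissipation" in [DMN]. Estimates involving a gauge are meant near each of its zeros. The notation $O(\delta^{s-})$ means $O(\delta^r)$ for all $r<s$, and likewise for powers of $h$.

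### Charts

A *chart* consists of a gauge $\rho$ and smooth maps $X=(P,Q)\in\mathbb C^{2n}$ and $V\in\mathbb C$ on a domain in $\mathbb R^n_\alpha$. On $\{\rho=0\}$, the map $X$ is a topological embedding and $X'$ has complex rank $n$. Moreover,
$$\operatorname{Im}X=O(\rho),\qquad dV=\tfrac12\omega(X,dX)+O(\rho^2).\tag{1}$$

Two charts are *consistent* if any two zeros with the same image are matched by a local diffeomorphism under which $\tilde\rho\asymp\rho$ and $s=\tilde X-X$ satisfies
$$s=O(\rho),\quad \omega(s,dX)=O(\rho^2),\quad \tilde V-V=\tfrac12\omega(X,s)+c+O(\rho^3),\quad c\in\mathbb R.\tag{2}$$

A *Lagrangian asymptotic manifold* is a closed set $\Gamma\subset\mathbb R^{2n}$ with a maximal atlas of consistent charts whose sets $X(\{\rho=0\})$ form an open cover of $\Gamma$.

These are Definitions 3.1–3.3 of [DMN], whose action is $W=V+\frac12P\cdot Q$. I omit their condition $\operatorname{Im}W=O(\rho^2)$ and keep only its consequence that $c$ is real. The condition is not needed, and momentum charts can violate it.

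For $I\subset\{1,\dots,n\}$, let $\gamma_I$ replace $(p_j,q_j)$ by $(-q_j,p_j)$ for $j\notin I$. It preserves $\omega$, $\theta$ and the Lagrangian subspace $N_z=\{q=ip\}\subset\mathbb C^{2n}$.

An *$I$-chart* is a chart with $Q(\alpha)=\alpha$ in the coordinates $\gamma_Im$. **When working in an $I$-chart we call these coordinates $(p,q)$.** Its phase is $S=V+\frac12P\cdot Q$. By (1), $P=S'+O(\rho^2)$. Replacing $P$ by $S'$ and keeping $S$ gives a consistent chart, so we assume $P=S'$. We write
$$f=p-S'(q).$$
The manifold is *positive* if $\operatorname{Im}S\asymp\rho^2$ in all its $I$-charts.

### The $z$-action

Let $\delta$ be a gauge with zero set $\Gamma$, and let $\tilde U$ be the universal cover of a small neighbourhood $U$ of $\Gamma$. A *$z$-action* is a function $\Phi\in C^\infty(\tilde U)$ whose branches differ locally by constants modulo $O(\delta^3)$, and which satisfies
$$d\Phi=\tfrac1{2i}Z^*\cdot dz+O(\delta^2),\qquad Z^*=\bar z+O(\delta).$$
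Two $z$-actions are *equivalent* if their gauges are comparable and they differ locally by real constants modulo $O(\delta^3)$.

Let $J$ be the ideal generated by $\bar z-Z^*$ and the smooth functions that are $O(\delta^2)$. Put
$$\Psi=\Phi+\tfrac i4|z|^2.$$

**Theorem A.** *Positivity at a point can be checked in any one $I$-chart. Positive Lagrangian asymptotic manifolds correspond bijectively to classes of $z$-actions with $\operatorname{Im}\Psi\asymp\delta^2$. In every $I$-chart, $J$ is generated by $f$ and $O(\delta^2)$, and locally, with a real constant $c$,*
$$\delta^2\asymp\rho(q)^2+|f|^2,\qquad \Psi=\Psi_S+c+O(\delta^3),$$
*where*
$$\Psi_S=S-\tfrac12p\cdot q-\tfrac12f\cdot(S''+i)^{-1}f.\tag{3}$$

### The canonical operator

Fix a positive manifold and a volume form $\mu=a\,dz_1\wedge\dots\wedge dz_n$. Here $a$ is a nonvanishing function on $\tilde U$ with a fixed logarithm. Choose representatives so that $\operatorname{Im}\Psi$ and $\operatorname{Im}S$ are positive off the zeros of their gauges.

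A *canonical chart* is an open set $\Omega\subset U$ with a lift to $\tilde U$, together with an $I$-chart covering exactly $\Gamma\cap\Omega$ and normalized by $c=0$. Let $\mathcal F_I$ be the unitary $h$-Fourier transform in the variables $j\notin I$. For $\varphi\in C_0^\infty(\Omega)$ put
$$K_I\varphi=\mathcal F_I^{-1}(be^{iS/h}),\qquad b(q)=\varphi\sqrt a\,\det(1-iS'')^{1/2}+O(\delta).\tag{4}$$
Any such $b\in C_0^\infty$ is allowed. One is obtained by setting $p=\operatorname{Re}S'(q)$ and cutting off. The root of the determinant is continued from the identity through matrices with positive definite real part.

This is formula (4.3) of [DMN]. Indeed, the density of $\mu$ in the chart is
$$a_I=(-i)^{n-|I|}a\det(1-iS'')+O(\delta),$$
and the root of its first factor cancels their prefactor $i^{(n-|I|)/2}$.

The *quantization condition* requires that, near each point of $\Gamma$, any two branches satisfy
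$$\Psi_2-\Psi_1=c+O(\delta^3),\qquad e^{ic/h}\sqrt{a_2}=\sqrt{a_1}+O(\delta).\tag{5}$$
This is (3.15) of [DMN], with the factor $1/h$ restored. When (5) is assumed, $h$ ranges over the values in $(0,1]$ that satisfy it.

We write $u=O(h^s)$ *in $H_h$* if $\|x^\beta(hD)^\gamma u\|_{L^2}=O(h^s)$ for all $\beta,\gamma$, where $D=-i\partial$. The wave packet transform is
$$\mathcal Bu(p,q)=\frac{e^{-ip\cdot q/2h}}{(2\pi h)^{n/2}(\pi h)^{n/4}}\int e^{-ip\cdot y/h}\,e^{-|y|^2/2h}\,u(q+y)\,dy.$$

**Theorem B.** *In every canonical chart,*
$$\big\|\mathcal BK_I\varphi-(\pi h)^{-n/4}\varphi\sqrt a\,e^{i\Psi/h}\big\|_{L^2(\mathbb R^{2n})}=O(h^{1/2}).\tag{6}$$
*Under (5), any two local operators agree modulo $O(h^{1/2})$ in $H_h$ on functions supported in both charts. Hence, for a partition of unity $\{e_I\}$, the operator $K\varphi=\sum K_I(e_I\varphi)$ is independent of all choices modulo $O(h^{1/2})$.*

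A *symbol* is a function $H$ with $|\partial^\beta H|\le C_\beta(1+|m|)^M$ for some $M$ and all $\beta$. Let $\hat H$ be its quantization with $hD$ acting first. Put
$$\Xi=H_p\cdot\partial_q-H_q\cdot\partial_p,\qquad \tau=\sum_jH_{p_jq_j},$$
where $\tau$ is always computed in the original coordinates. The manifold is *strongly invariant* if $\Xi$ preserves $J+O(\delta^{2-})$ and every class $O(\delta^{s-})$.

**Theorem C.** *Assume (5).*

*(a) $\hat HK\varphi=K(H\varphi)+O(h^{1/2})$ in $H_h$.*

*(b) Suppose that $H\in J$, that the manifold is strongly invariant, and that*
$$H+(d\Psi-\theta)(\Xi)\in J^2+O(\delta^{3-}).\tag{HJ}$$
*Then, in $H_h$,*
$$\tfrac ih\hat HK\varphi=K\mathcal P\varphi+O(h^{1/2-}),\qquad \mathcal P=\Xi-\tfrac12\tau+\tfrac12\,\mathcal L_\Xi\mu/\mu.$$

Theorem 4.3(b) of [DMN] omits (HJ) and is false without it. Section 6 gives a counterexample and shows that (HJ) is the Hamilton–Jacobi equation to accuracy $O(\rho^{3-})$.

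## 3. Charts and phases

We use the following standard facts throughout.

**Lemma 1.** *A gauge $\delta$ is locally Lipschitz. If $g$ is smooth and $g=O(\delta^s)$ with $s\ge1$, then $dg=O(\delta^{s-1})$.*

*Proof.* Let $\Delta=\delta^2$. For large $C$, put $y=-\Delta'(x)/2C$ in
$$0\le \Delta(x+y)\le \Delta(x)+\Delta'(x)\cdot y+C|y|^2.$$
This gives $|\Delta'|^2\le4C\Delta$, which proves the first claim.

It follows that $g=O(\delta(x)^s)$ on the ball of radius $\delta(x)$ about $x$. The same bound holds for its Taylor polynomial of degree $\lceil s\rceil$. Rescale to the unit ball and use the equivalence of norms on polynomials. At zeros of $\delta$, use $g(x+y)=O(|y|^s)$. ∎

Let $N\subset\mathbb C^{2n}$ be a complex Lagrangian subspace. An *$N$-phase* is a gauge $\delta$ and a smooth function $G$ on an open subset of $\mathbb R^{2n}$ such that
$$dG=\theta-\omega(\nu,dm)+O(\delta^2)\tag{7}$$
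for some smooth $N$-valued $\nu=O(\delta)$. Equivalence is defined as for $z$-actions.

For $N=N_z$ and $G=\Psi$, condition (7) is exactly the local definition of a $z$-action, with $\bar z-Z^*=\nu_q+i\nu_p$. This follows from
$$\theta-d(\tfrac i4|z|^2)=\tfrac1{2i}\bar z\cdot dz,\qquad \omega(\nu,dm)=\tfrac1{2i}(\nu_q+i\nu_p)\cdot dz.$$

Consider a chart near a zero $\alpha_0$ of $\rho$, with $m_0=X(\alpha_0)$. Let $T_\alpha$ be the complex range of $X'(\alpha)$. The exterior derivative of (1) gives $\omega|_{T_\alpha}=O(\rho)$. Call the chart *$N$-regular* if $T_{\alpha_0}\cap N=0$.

In that case let $\Pi_\alpha$ be the projection onto $N$ along $T_\alpha$. Define the following functions of $(m,\alpha)$:
$$\varepsilon^2=\rho^2+|m-X|^2,\qquad \nu=\Pi(m-X),\qquad t=m-X-\nu,$$
$$\mathcal G=V+\tfrac12\omega(X,m)+\tfrac12\omega(t,\nu).\tag{8}$$

**Proposition 2.** *Consistency preserves $N$-regularity. Near $m_0$, formula (8) induces a bijection from $N$-regular charts modulo consistency to $N$-phases modulo equivalence.*

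*Proof.* **Step 1: a chart gives a phase.** Use (1), $dm=dX+dt+d\nu$ and $\omega(d\nu,\nu)=0$ to get
$$2\,d\mathcal G=\omega(m-2\nu,dm)+\omega(2\,dX+dt,\,t)+O(\rho^2).$$
The vector $t\in T_\alpha$ is $O(\varepsilon)$, so $dt$ takes values in $T_\alpha+O(\varepsilon)$. The second term is therefore $O(\varepsilon^2)$, and
$$d\mathcal G=\theta-\omega(\nu,dm)+O(\varepsilon^2).\tag{9}$$
In particular, $\partial_\alpha\mathcal G=O(\varepsilon^2)$.

For a generic real-linear map $\ell:\mathbb C^{2n}\to\mathbb R^n$, the map $\ell X$ is a local diffeomorphism. Put
$$\alpha(m)=(\ell X)^{-1}(\ell m),\qquad \delta(m)=\varepsilon(m,\alpha(m)),\qquad G(m)=\mathcal G(m,\alpha(m)).$$
By (9), this is an $N$-phase. Since $|\alpha-\alpha(m)|\le C\varepsilon(m,\alpha)$ and $\varepsilon$ is Lipschitz,
$$\delta(m)\asymp\inf_\alpha\varepsilon(m,\alpha),\qquad G(m)=\mathcal G(m,\alpha)+O(\varepsilon(m,\alpha)^3).\tag{10}$$
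So the class of the phase does not depend on $\ell$.

**Step 2: charts are consistent if and only if their phases are equivalent.** Suppose two charts are identified so that $\tilde\rho\asymp\rho$ and $s=O(\rho)$. Then $\tilde\varepsilon\asymp\varepsilon$. Consider the conditions
$$\Pi s=O(\rho^2),\qquad \tilde\Pi=\Pi+O(\rho).\tag{11}$$
The first is equivalent to $\omega(s,dX)=O(\rho^2)$, because $\omega$ pairs $N$ and $T_\alpha$ nondegenerately. Differentiating it gives $\Pi\tilde X'=O(\rho)$. Thus it implies both $N$-regularity of the second chart and the second condition.

Under (11) we have $\tilde\nu=\nu+O(\varepsilon^2)$, $\tilde t=t-s+O(\varepsilon^2)$ and $\omega(s,t)=O(\varepsilon^3)$. Hence
$$\tilde{\mathcal G}-\mathcal G=\tilde V-V-\tfrac12\omega(X,s)+O(\varepsilon^3).\tag{12}$$
So consistent charts have equivalent phases.

Conversely, let the phases be equivalent. Choose one $\ell$ for both charts and identify them by $\ell X=\ell\tilde X$. At $m=\operatorname{Re}X(\alpha)$ we have
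$$\tilde\varepsilon(m,\alpha)\le\tilde\delta(m)+C|\alpha-\alpha(m)|=O(\rho(\alpha)).$$
Thus $\tilde\rho+|s|=O(\rho)$, and $\tilde\rho\asymp\rho$ by symmetry.

By (10), $\tilde{\mathcal G}-\mathcal G=c+O(\varepsilon^3)$. Differentiating once in $m$ gives $\tilde\nu-\nu=O(\varepsilon^2)$, by (9). Differentiating again gives $\tilde\Pi-\Pi=O(\varepsilon)$. At $m=\operatorname{Re}X(\alpha)$ these estimates yield (11), and then (12) yields (2).

**Step 3: every phase comes from a chart.** The exterior derivative of (7) gives
$$\omega(e,e')=\omega(\nu'e,e')+\omega(e,\nu'e')+O(\delta)$$
for constant vectors $e,e'$. For $e\in N$ this says $\nu'e=e+O(\delta)$. So $\nu'(m_0)$ is a projection of $\mathbb C^{2n}$ onto $N$.

Enlarge its real kernel to an $n$-dimensional subspace $Y\subset\mathbb R^{2n}$ whose complexification is transversal to $N$. The quotient map $\mathbb R^{2n}\to\mathbb R^{2n}/Y$ factors as $\lambda\nu'(m_0)$, with $\lambda$ real-linear. Then $\Sigma=\{\lambda\nu=0\}$ is an $n$-manifold tangent to $Y$ at $m_0$, and $\operatorname{dist}(m,\Sigma)=O(\delta(m))$.

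On $\Sigma$ put
$$\rho=\delta,\qquad X=m-\nu,\qquad V=G+\tfrac12\omega(\nu,m).$$
Then (7) gives (1), and the choice of $Y$ makes this an $N$-regular chart.

For $\alpha\in\Sigma$ we have $\varepsilon(m,\alpha)\asymp\delta(\alpha)+|m-\alpha|$, so $\inf_\alpha\varepsilon\asymp\delta(m)$. Checking on $N$ and on $T_\alpha$ shows that $\Pi_\alpha=\nu'(\alpha)+O(\rho)$. Hence
$$\nu(m,\alpha)=\nu(\alpha)+\Pi_\alpha(m-\alpha)=\nu(m)+O(\varepsilon^2).$$
The functions $\mathcal G(\cdot,\alpha)$ and $G$ agree at $\alpha$, and their gradients differ by $O(\varepsilon^2)$. They therefore differ by $O(\varepsilon^3)$, so the chart has the given phase. ∎

We record two consequences.

*Every point has an $I$-chart.* Let $N_I=\gamma_I^{-1}\{q=0\}$. Choose $I$ so that the original $q_j$, $j\in I$, are coordinates on the $q$-projection of $T_{\alpha_0}$. A vector in $T_{\alpha_0}\cap N_I$ has $q=0$, and then $p=0$ by isotropy. For $N=N_I$, the chart built in Step 3 is an $I$-chart.

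*The ideal generated by $\nu$ and $O(\delta^2)$ does not depend on $N$.* Indeed, $\nu_{N'}=\Pi_{N'}\nu_N$. In an $I$-chart with $N=N_I$ we have $\nu=(f,0)$ and $G=S-\frac12p\cdot q$.

## 4. Positivity and the proof of Theorem A

Work in an $I$-chart near $m_0=(p_0,q_0)$, and put $A=S''(q)+i$. The chart is $N_z$-regular exactly when $A(q_0)$ is invertible. In that case take $\alpha(m)=q$ and $w=A^{-1}f$. Then
$$t=(S''w,w),\qquad \nu=(iw,-w),\qquad \delta^2=\rho(q)^2+|f|^2.$$
Formula (8) becomes $S-\frac12p\cdot q-\frac12w\cdot Aw$, which is $\Psi_S$.

**Proposition 3.** *$\operatorname{Im}S\asymp\rho^2$ near $q_0$ if and only if the chart is $N_z$-regular and $\operatorname{Im}\Psi_S\asymp\delta^2$ near $m_0$.*

*Proof.* Suppose $\operatorname{Im}S\asymp\rho^2$. Then $\operatorname{Im}S''(q_0)\ge0$. So $\operatorname{Im}A\ge\frac12$ near $q_0$, and $A$ is invertible.

Write $w=\xi+i\eta$. We have $\operatorname{Im}(Aw)=-\operatorname{Im}S'$ and
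$$w\cdot Aw=2\xi\cdot Aw-\xi\cdot A\xi-\eta\cdot A\eta.$$
Taylor's formula now gives
$$\operatorname{Im}\Psi_S=\operatorname{Im}S(q+\xi)+\tfrac12|\xi|^2+\tfrac12\eta\cdot(\operatorname{Im}A)\eta+O(|\xi|^3).\tag{13}$$
Since $\rho$ is Lipschitz, the right side is comparable to
$$\rho(q+\xi)^2+|w|^2\asymp\rho(q)^2+|w|^2\asymp\delta^2.$$

Conversely, put $L=-\operatorname{Im}A^{-1}$. At $q=q_0$ the hypothesis says $(p-p_0)\cdot L(p-p_0)\asymp|p-p_0|^2$. So $L>0$ near $q_0$. At $p=\operatorname{Re}S'(q)$ we have $\delta\asymp\rho$, and (3) gives
$$\operatorname{Im}S=\operatorname{Im}\Psi_S+\tfrac12\operatorname{Im}S'\cdot L\operatorname{Im}S'\asymp\rho^2.\qquad∎$$

*Proof of Theorem A.* By Proposition 2, the second condition in Proposition 3 is the same for all consistent charts. The two propositions therefore prove all the local assertions.

The branches of a $z$-action with $\operatorname{Im}\Psi\asymp\delta^2$ differ by real constants modulo $O(\delta^3)$. Such a $z$-action thus determines exactly one positive manifold.

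It remains to glue the local phases $(\delta_j,\Psi_j)$ of a given positive manifold. Take a locally finite cover of $\Gamma$ by open sets $U_j$ that are relatively compact in the domains of the $\Psi_j$. On $\Gamma$, the differences $c_{jk}=\Psi_j-\Psi_k$ form a real, locally constant cocycle.

Each $c_{jk}$ takes finitely many values on $\Gamma\cap\bar U_j\cap\bar U_k$, so it extends to a locally constant function nearby. By local finiteness, the extensions form a cocycle on a small neighbourhood $U$ of $\Gamma$. On the universal cover, $c_{jk}=c_j-c_k$ with $c_j$ real and locally constant.

With a partition of unity $\{\chi_j\}$, put
$$\delta^2=\sum\chi_j\delta_j^2,\qquad \Psi=\sum\chi_j(\Psi_j-c_j).$$
Then $\Psi=\Psi_j-c_j+O(\delta^3)$ over $U_j$, so $\Psi-\frac i4|z|^2$ is the required $z$-action. ∎

The inequality proved in the appendix of [DMN] was not needed, but it follows.

**Corollary 4** ([DMN, Lemma 3.13]). *Let $F(x,y)$ be smooth with $\operatorname{Im}F\ge0$. Suppose that $\operatorname{Im}F=0$, $F_y=0$ and $\det F_{yy}\ne0$ at the origin. Then $\Delta=\operatorname{Im}F+|F_y|^2$ has a unique local minimizer $y(x)$, which is smooth, and at $y=y(x)$,*
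$$\operatorname{Im}\big(F-\tfrac12F_y\cdot F_{yy}^{-1}F_y\big)\asymp\Delta.$$

*Proof.* The first claim follows from $\Delta_{yy}(0)>0$ and the implicit function theorem.

The chart with $q=(x,y)$, $S=F$ and $\rho^2=\operatorname{Im}F$ is positive. It is $N_I$-regular for the index set $I$ of $x$. So it is consistent with an $I$-chart, whose phase $S_I$ is positive by Theorem A. Comparing the two expressions for $\delta$ gives
$$\operatorname{Im}S_I(x,0)\asymp\inf_{p_x,\,y}\delta^2\big|_{p_y=0}\asymp\Delta(x,y(x)).$$

Evaluate (8) for $N_I$ at $\alpha=q=(x,y(x))$ and $p=(\operatorname{Re}F_x,0)$, where $\varepsilon^2\asymp\Delta$. The value is $F-\frac12F_y\cdot F_{yy}^{-1}F_y-\frac12p\cdot q$. By (10), its imaginary part is $\operatorname{Im}S_I(x,0)+O(\Delta^{3/2})$. ∎

## 5. Proof of Theorem B

By Plancherel's theorem in $y$, the map $\mathcal B$ is an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^{2n})$. Up to normalization, $\mathcal Bu(m)$ is the inner product of $u$ with
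$$g_m(x)=\exp\{i(p\cdot x-\tfrac12p\cdot q)/h-|x-q|^2/2h\}.$$
The Fourier transform of a Gaussian gives $\mathcal F_Ig_m=g_{\gamma_Im}$. It therefore suffices to prove (6) for $u=be^{iS/h}$.

Use a partition of unity in $q$. Pieces supported away from the zeros of $\rho$ contribute $O(e^{-c/h})$ to both terms of (6). So we may assume that $b$ and $\varphi$ vanish unless $q$ is as close as we wish to a zero $q_0$.

We twice use the elementary inequality
$$|e^{iF/h}-e^{iR/h}|\le h^{-1}|F-R|\,e^{-\min(\operatorname{Im}F,\operatorname{Im}R)/h}.\tag{14}$$

**Step 1: replace the integrand by a Gaussian.** Put
$$F=S(q+y)+\tfrac i2|y|^2,\qquad R=S(q)+S'(q)\cdot y+\tfrac12y\cdot A(q)y.$$
Then $\operatorname{Im}F\ge|y|^2/2$. Fix a small $r$ such that
$$|F-R|\le C|y|^3\le|y|^2/4\qquad\text{for }|y|\le r,\ |q-q_0|\le2r.$$
In this region $\operatorname{Im}R\ge|y|^2/4$.

Take $\operatorname{supp}b$ so small that $|q-q_0|\le r$, $|\operatorname{Im}S'|\le r/8$ and $\operatorname{Im}S''\ge-\frac14$ on it. Then $\operatorname{Im}R\ge|y|^2/4$ also for $|y|\ge r$ and $q\in\operatorname{supp}b$.

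Apply (14) for $|y|\le r$, and bound the two terms separately for $|y|\ge r$. For all $y$ we obtain
$$\big\|b(q+y)e^{iF/h}-b(q)e^{iR/h}\big\|_{L^2(dq)}\le C\big(|y|+|y|^3/h\big)e^{-|y|^2/4h}.$$
The $L^2(dy)$ norm of the right side is $O(h^{n/4+1/2})$. By Plancherel's theorem, this replacement changes $\mathcal Bu$ by $O(h^{1/2})$ in $L^2$.

The remaining integral is Gaussian, and it gives
$$\mathcal Bu=(\pi h)^{-n/4}\,b(q)\det(1-iS'')^{-1/2}e^{i\Psi_S/h}+O_{L^2}(h^{1/2}),\tag{15}$$
where $\Psi_S$ is defined by (3) for all $p$.

**Step 2: remove the chart.** Near $m_0$, the amplitude in (15) is $\varphi\sqrt a+O(\delta)$, and $\Psi_S=\Psi+O(\delta^3)$. Both phases have imaginary part at least $c\delta^2$. By (14), the main terms of (6) and (15) differ there by at most
$$Ch^{-n/4}(\delta+\delta^3/h)e^{-c\delta^2/h}\le Ch^{1/2-n/4}e^{-c'|p-\operatorname{Re}S'(q)|^2/h}.\tag{16}$$
Since $q$ is bounded, this is $O(h^{1/2})$ in $L^2$.

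Outside this neighbourhood of $m_0$, both main terms are exponentially small in $L^2$, once the $q$-supports are small enough. For (6), the support there misses $\Gamma$. For (15), we have $\operatorname{Im}\Psi_S\ge c|p-p_0|^2$ there. Indeed, $\operatorname{Im}\Psi_S$ is a quadratic polynomial in $p-p_0$ that tends to a positive definite form as $q\to q_0$. This proves (6).

**Step 3: glue.** The main term of (6) depends on the chart only through the branch of $(\Psi,\sqrt a)$. Under (5), changing the branch changes this term near $\Gamma$ by at most (16). Since $\mathcal B$ is an isometry, any two local operators agree modulo $O(h^{1/2})$ in $L^2$.

Conjugation by $\mathcal F_I$ permutes the operators $x_j$ and $hD_j$ according to $\gamma_I$. Applied to $be^{iS/h}$, they multiply $b$ by $q_j$ or by $\partial_jS=p_j+O(\delta)$, up to terms carrying a factor $h$. Hence, in the original coordinates and with an amplitude allowed in (4),
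$$x^\beta(hD)^\gamma K_I\varphi=K_I(q^\beta p^\gamma\varphi)+O_{L^2}(h).$$
So agreement in $L^2$ for all $\varphi$ implies agreement in $H_h$. Two partitions of unity are compared through their products. ∎

## 6. Proof of Theorem C

Only this section uses the ordinary calculus of Weyl operators $\operatorname{Op}(g)$. We need the following facts for symbols ([Z, Ch. 4], [H, Theorem 18.5.9]), with remainders measured on $H_h$:

- $\operatorname{Op}(g)$ is bounded on $H_h$, uniformly in $h$;
- $\operatorname{Op}(g)\operatorname{Op}(g')=\operatorname{Op}(gg'+\frac h{2i}\{g,g'\})+O(h^2)$;
- $\hat H=\operatorname{Op}(H+\frac{ih}2\tau)+O(h^2)$;
- $\mathcal F_I\operatorname{Op}(g)\mathcal F_I^{-1}=\operatorname{Op}(g\circ\gamma_I^{-1})$.

By the last fact we may work in the coordinates of an $I$-chart, with $u=be^{iS/h}$. Lemma 1 and positivity give
$$b_1\in C_0^\infty,\quad b_1=O(\rho^s)\quad\Longrightarrow\quad b_1e^{iS/h}=O(h^{s/2})\ \text{in }H_h.\tag{17}$$

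**Reduction to a quadratic symbol.** Extend $\operatorname{Re}S$ from a neighbourhood of $\operatorname{supp}b$ to a compactly supported function, and let $\sigma$ be its gradient. Put $\pi_j=hD_j-\sigma_j$.

Since $\operatorname{Im}S'=O(\rho)$, the function $\pi^\beta u$ is a sum of terms $h^kb_1e^{iS/h}$ with $b_1=O(\rho^{\max(|\beta|-2k,0)})$. So $\pi^\beta u=O(h^{|\beta|/2})$ for all $\beta$. The class of functions with this property is stable under $h^{-1/2}\pi_j$.

Let $\mathcal I$ be the ideal of symbols generated by $p-\sigma(q)$. For every $u$ in that class,
$$g\in\mathcal I^k,\ k\le3\quad\Longrightarrow\quad\operatorname{Op}(g)u=O(h^{k/2}).$$
This follows by induction on $k$ from
$$\operatorname{Op}(g'(p_j-\sigma_j))=\operatorname{Op}(g')\pi_j-\tfrac h{2i}\operatorname{Op}(\{g',p_j-\sigma_j\})+O(h^2),$$
because the bracket lies in $\mathcal I^{\max(k-2,0)}$ when $g'\in\mathcal I^{k-1}$.

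With an error $O(h^{3/2})$, we may thus replace $\tau$ by $\tau(\sigma(q),q)$, and $H$ by its quadratic Taylor polynomial $H_2$ in $p$ at $\sigma(q)$. Put
$$E(q)=H_2(S'(q),q),\qquad v(q)=\partial_pH_2(S'(q),q).$$
Applying the differential operator $\operatorname{Op}(H_2)$ gives
$$\mathcal F_I\hat HK_I\varphi=e^{iS/h}\Big[Eb-ih\big(v\cdot\partial b+\tfrac12(\operatorname{div}v-\tau)b\big)\Big]+O(h^{3/2}).\tag{18}$$
Since $E=H+O(\delta)$, this proves (a).

**The transport term.** Expanding $H_2$ at $p=S'$ gives
$$H-E-v\cdot f\in J^2+O(\delta^3),\qquad H_p-v\in J.\tag{19}$$

The form $\mathcal L_\Xi\mu$ is the Lie derivative of $\mu$, restricted to the tangent planes $T=\ker df$. With $dq=dq_1\wedge\dots\wedge dq_n$, write
$$\mu=a_I\,dq+\sum df_j\wedge\eta_j+O(\delta).$$
Strong invariance gives $d(\Xi f_j)|_T=O(\delta^{1-})$, and (19) gives $d(\Xi q)|_T=dv+O(\delta)$. Hence
$$\mathcal L_\Xi\mu/\mu=\Xi a_I/a_I+\operatorname{div}v+O(\delta^{1-}),$$
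which is also the coordinate definition (2.6) of [DMN].

We have $b=\kappa\varphi\sqrt{a_I}+O(\delta)$ with $\kappa=i^{(n-|I|)/2}$, and $v\cdot\partial b=\Xi b+O(\delta)$. By strong invariance,
$$v\cdot\partial b+\tfrac12(\operatorname{div}v-\tau)b=\kappa\sqrt{a_I}\,\mathcal P\varphi+O(\delta^{1-}).$$
So, without using (HJ), formulas (17) and (18) give
$$\tfrac ih\hat HK_I\varphi=K_I\mathcal P\varphi+\tfrac ih\mathcal F_I^{-1}(Ebe^{iS/h})+O(h^{1/2-}).\tag{20}$$

**The remaining term.** Let $\mathcal M=J^2+O(\delta^{3-})$. By strong invariance, $\Xi$ preserves $\mathcal M$. By (3), $\Psi\equiv S-\frac12p\cdot q$ modulo $\mathcal M$. Therefore (19) gives
$$H+(d\Psi-\theta)(\Xi)\equiv H-f\cdot H_p\equiv E\pmod{\mathcal M}.$$

Every $g\in\mathcal M$ satisfies $f\cdot\partial_pg=2g+O(\delta^{3-})$. Since $E$ does not depend on $p$, setting $p=\sigma(q)$ shows that (HJ) is equivalent to $E=O(\rho^{3-})$.

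Under (HJ), the extra term in (20) is therefore $O(h^{1/2-})$, by (17). Summing over the partition of unity and applying Theorem B proves (b). ∎

**Condition (HJ) cannot be omitted.** Take
$$n=1,\qquad S=iq^4,\qquad \rho=q^2,\qquad \mu=dq,\qquad H=q^5.$$
Then $\delta^2\asymp q^4+p^2$, so $H\in J$. The field $\Xi=-5q^4\partial_p$ has coefficients $O(\delta^2)$, so the manifold is strongly invariant by Lemma 1. The quantization condition is empty.

If $\varphi=1$ near the origin, then $\mathcal P\varphi=0$ there, and we may take $b=1$ near $0$. But
$$\big\|h^{-1}\hat HK\varphi\big\|_{L^2}=\big\|h^{-1}q^5b\,e^{-q^4/h}\big\|_{L^2}\asymp h^{3/8},$$
which is not $O(h^{1/2-})$.
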